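\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[top=1.5cm, bottom=2cm, left=2.5cm, right=2.5cm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\begin{document}

\begin{abstract}
We study how the Milnor-Witt motive of an arbitrary smooth projective variety is built from its Chow motive and its Witt motive, which is obtained by inverting the Hopf element \(\eta\). We show that every geometric Witt motive comes from a pure MW-motive, unique up to direct summands of cones of \(\eta\). We then prove that the Witt motive determines the class of the homological motive modulo \(1+\mathbb{L}\). As an application, the signature, the Hodge polynomial at \(uv=-1\), the number of \(\mathbb{F}_q\)-points modulo \(q+1\) and the isogeny class of a complex abelian variety depend only on the \(\eta\)-periodic stable homotopy type. We also prove an analogue for every finite Hopf algebra of reduced powers, with \(-1\) replaced by other roots of unity.
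\end{abstract}

\title{Pure Milnor-Witt Motives and the Invariants of \(\eta\)-Periodic Homotopy Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
We work over an infinite perfect field \(F\) of characteristic different from \(2\). The coefficient ring \(R\) is \(\mathbb{Z}_{(2)}\). If \(char(F)=0\), it may also be \(\mathbb{Z}\). We write \(((i))=(i)[2i]\).

The category \(\widetilde{DM}\) of Milnor-Witt motives (abbr. MW-motives, see \cite{BCDFO}) has two natural functors
\[\gamma^*:\widetilde{DM}\longrightarrow DM,\qquad L:\widetilde{DM}\longrightarrow\widetilde{DM}_{\eta}.\]
The first kills the Hopf element \(\eta\) and lands in Voevodsky's motives. The second inverts \(\eta\), and we call \(LM\) the \emph{Witt motive} of \(M\). In \cite{Y1} and \cite{Y2}, N.~Yang proved that the MW-motives of projective spaces, Grassmannians and complete flags \emph{split} as sums of \(\mathbb{Z}((i))\) and \(\mathbb{Z}/\eta((i))\). For a split motive the roles of the two functors are transparent (see \cite[Lemma 2.18]{Y2}). The functor \(L\) forgets exactly the cones of \(\eta\), each cone contributes a pair \(\mathbb{Z}((i))\oplus\mathbb{Z}((i+1))\) to the Chow motive, and the two images together determine the motive.

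Split motives are rare, since their Chow motives are of Tate type. Our aim is to find what remains of this picture for all varieties, and in particular how much of a variety is remembered by its Witt motive.

Denote by \(Mot\) the category of Grothendieck motives for Betti, \(2\)-adic or numerical equivalence (see Section \ref{hom}), and by \(\mathbb{L}\in K_0(Mot)\) the Lefschetz class. A geometric MW-motive \(M\) has a class \([M]\in K_0(Mot)\). Our main result is the following (see Theorem \ref{main}):
\begin{theorem}\label{mainintro}
If two geometric MW-motives \(M,N\) have isomorphic Witt motives, then
\[[M]\equiv[N]\pmod{1+\mathbb{L}}\]
in \(K_0(Mot)\).
\end{theorem}
The modulus is optimal, since \(X\) and \(X\times\mathbb{P}^2\) have the same Witt motive. The theorem does not follow formally from a realization functor, because Betti and \'etale cohomology kill \(\eta\). Over \(\mathbb{C}\), all morphisms of Witt motives are even annihilated by \(2\), whereas the conclusion concerns rational Hodge structures. Here are some consequences (see Corollary \ref{inv}).
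\begin{coro}\label{invintro}
Let \(X,Y\) be smooth projective varieties with isomorphic Witt motives. This holds, for example, if they are isomorphic in \(\mathcal{SH}(F)[\eta^{-1}]\).
\begin{enumerate}
\item If \(F\subseteq\mathbb{C}\), then \(\sum_p(-1)^ph^{p,p+k}(X)=\sum_p(-1)^ph^{p,p+k}(Y)\) for all \(k\). In particular, \(X(\mathbb{C})\) and \(Y(\mathbb{C})\) have the same signature.
\item If \(F=\mathbb{C}\) and \(X,Y\) are curves, or complete intersections of the same dimension, then their rational Hodge structures are isomorphic.
\item If \(F=\mathbb{C}\) and \(X,Y\) are abelian varieties, then they are isogenous.
\item If \(X,Y\) come from varieties \(X_0,Y_0\) over a finite field \(\mathbb{F}_q\) which is algebraically closed in \(F\), then
\[|X_0(\mathbb{F}_{q^n})|\equiv|Y_0(\mathbb{F}_{q^n})|\pmod{q^n+1}\]
for all \(n\geq 1\).
\end{enumerate}
\end{coro}
Taking for \(F\) the perfect closure of \(\mathbb{F}_q(t)\), we see that (4) applies to varieties which are isomorphic in \(\mathcal{SH}(\mathbb{F}_q)[\eta^{-1}]\).

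Behind Theorem \ref{mainintro} is a general form of splitting. We call a geometric MW-motive \(M\) \emph{pure} if \(\gamma^*M\) is a Chow motive. We call it a \emph{Hopf summand} if it is a direct summand of a finite sum of motives \(R(X)/\eta((n))\) with \(X\) smooth projective. The next statement collects Theorems \ref{stable}, \ref{class} and \ref{main}.
\begin{theorem}\label{structintro}
Let \(M,N\) be pure MW-motives.
\begin{enumerate}
\item The functor \(L\) induces an equivalence from pure MW-motives, modulo the morphisms which factor through Hopf summands, to the Witt motives of all geometric MW-motives.
\item We have \(LM\cong LN\) if and only if \(M\oplus P\cong N\oplus Q\) for some Hopf summands \(P,Q\).
\item The image in \(Mot\) of a Hopf summand has the form \(U\oplus U((1))\).
\item If the ring \(End(\gamma^*M)\) is semilocal, then \(M\cong N\) if and only if \(\gamma^*M\cong\gamma^*N\) and \(LM\cong LN\).
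\end{enumerate}
\end{theorem}
For \(R=\mathbb{Z}_{(2)}\), the hypothesis of (4) holds for Thom spaces over all projective homogeneous varieties, split or not. We do not know whether it can be removed, nor whether (3) holds modulo rational equivalence.

Finally, inverting \(\eta\) is the first of a family of localizations. Let \(B\) be a finite Hopf algebra of reduced power operations at a prime \(\ell\neq char(F)\), with Poincar\'e polynomial \(p_B\). Let \(\mathcal{SH}_B\) be the quotient of compact \(\ell\)-local motivic spectra by the ideal generated by the Tate spectra on whose mod \(\ell\) Chow groups \(B\) acts freely (see Definition \ref{free}). Here \(Mot\) is formed with \(\ell\)-adic instead of \(2\)-adic cohomology. We prove the following (see Theorem \ref{cyc}):
\begin{theorem}\label{cycintro}
If smooth projective varieties \(X,Y\) are isomorphic in \(\mathcal{SH}_B\), then \([X]\equiv[Y]\pmod{p_B(\mathbb{L})}\). If moreover \(deg(p_B)\) exceeds their dimensions, then their motives in \(Mot\) are isomorphic.
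\end{theorem}

Let us discuss earlier work. Splitting theorems for MW-motives of Tate type are proved in \cite{Y1}, \cite{Y2} and \cite{FY}. The \(\eta\)-periodic category is related to real spectra in \cite{B}, and the homotopy groups of its unit are computed in \cite{BH}. Bondarko's Chow weight structure \cite{Bo} does not extend to the quadratic setting (compare \cite{DFJK}). Haine and Pstr\k{a}gowski \cite{HP} found a substitute for motivic spectra, which we use in Section \ref{roots}. Once Proposition \ref{vanish} is known, Theorem \ref{structintro}, (1) follows the pattern of Buchweitz's theorem and of the silting reduction of Iyama and D.~Yang \cite{IY}.

The proof of Theorem \ref{structintro}, (3) uses the relation between \(Sq^2\), duality in \(K\)-theory and the first denominator of the Chern character. This relation goes back to Adams \cite{Ad}, and appears for Chow groups in \cite{Ha} and for Witt groups of flag varieties in \cite{Z}. Our contribution is to apply it to lattices in the multiplicity spaces of an arbitrary motive. For Tate spectra, the divisibility in Theorem \ref{cycintro} is familiar from the topology of finite complexes (see \cite{Mi}). To our knowledge, Theorems \ref{mainintro}, \ref{structintro} and \ref{cycintro} are new beyond the Tate case.

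The following notation will be used often:
\[\begin{array}{c|c}
R(X),\ Th(\mathscr{L})&\textrm{Motive of \(X\), Thom space of a line bundle \(\mathscr{L}\)}\\
M/\eta&\textrm{Cone of }\eta:M(1)[1]\longrightarrow M\\
{[-,-]_{MW},\ [-,-]_M}&\textrm{Morphisms in \(\widetilde{DM}\), in \(DM\)}\\
{[M,N]_{\eta}}&\varinjlim_n[M(n)[n],N]_{MW}\textrm{, the morphisms in }\widetilde{DM}_{\eta}\\
\gamma_*&\textrm{Right adjoint of }\gamma^*\\
\textbf{W},\ \textbf{I}^n&\textrm{Witt sheaf, powers of its fundamental ideal}\\
Ch&\textrm{Chow groups modulo \(2\) (modulo \(\ell\) in Section \ref{roots})}\\
h(-)&\textrm{Covariant motive in \(Mot\)}
\end{array}\]

\section{Pure Milnor-Witt Motives}
In this section we show that the cone of \(\eta\) has the vanishing property of a Chow motive. We first recall the facts that we need.

An MW-motive is \emph{geometric} if it lies in the thick subcategory generated by the \(R(X)((n))\) with \(X\) smooth and \(n\in\mathbb{Z}\). With our coefficients, this category is already generated by those with \(X\) projective, and all its objects are dualizable (see \cite{Ri} and Riou's appendix to \cite{LYZ}). The functor \(L\) is exact and monoidal, and the unit of \(\widetilde{DM}_{\eta}\) represents \(H^*(-,\textbf{W})\) (see \cite[Propositions 2.16 and 2.17]{Y2}). If \(R=\mathbb{Z}_{(2)}\), all cohomology groups are understood to be localized at \(2\).

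A \emph{Chow motive} is a summand in \(DM\) of a finite sum of \(R(X)((n))\) with \(X\) smooth projective. Chow motives are stable under tensor products and duals, and \([C,C'[i]]_M=0\) for Chow motives \(C,C'\) and \(i>0\). We have
\[\gamma^*(R/\eta)=R\oplus R((1)),\qquad(R/\eta)^{\vee}\cong R/\eta((-1)),\qquad R(\mathbb{P}^2)\cong R\oplus R/\eta((1))\]
(see \cite{Y1}).

\begin{definition}
A geometric MW-motive \(M\) is pure if \(\gamma^*M\) is a Chow motive. A Hopf summand is a direct summand of a finite sum of motives \(R(X)/\eta((n))\), where \(X\) is smooth projective.
\end{definition}
Thus Hopf summands are pure, and so are Thom spaces over smooth projective varieties.

Both \(\widetilde{DM}\) and \(DM\) carry homotopy \(t\)-structures, for which \(\gamma_*\) is \(t\)-exact. Isomorphisms and exact sequences in the hearts are detected on finitely generated extensions \(E/F\), where the homology objects take the values
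\[H_i(M)_q(E)=[R(Spec\,E)[i],M(q)[q]].\]
Put \(\kappa=H_0(\mathbb{Z}/2)\in DM\), so that \(\kappa_q(E)=K_q^M(E)/2\). Voevodsky's computation \(H_M^{*,*}(E,\mathbb{Z}/2)=K_*^M(E)/2[\tau]\) (see \cite{V}) identifies \(\kappa\) with the cone of \(\tau:\mathbb{Z}/2(-1)\longrightarrow\mathbb{Z}/2\).

\begin{lemma}\label{triangle}
There is a distinguished triangle
\[R/\eta\longrightarrow\gamma_*R\oplus\gamma_*R((1))\longrightarrow\gamma_*\kappa((1))\longrightarrow\cdots[1]\]
in \(\widetilde{DM}\). The first arrow is the unit of adjunction, and the restriction of the second one to \(\gamma_*R((1))\) is induced by the canonical map \(R\longrightarrow\kappa\).
\end{lemma}
\begin{proof}
The MW-motivic cohomology of a field agrees with its motivic cohomology in bidegree \((p,q)\) for \(p\neq q\), and is \(K_q^{MW}\) for \(p=q\) (see \cite[Introduction]{BCDFO}). So the fiber \(J\) of \(R\longrightarrow\gamma_*R\) lies in the heart, and
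\[J_q(E)=\eta\cdot K_{q+1}^{MW}(E)=\textbf{I}^{q+1}(E)\]
by \cite{Mo}. The action of \(\eta\) on \(J\) is the inclusion \(\textbf{I}^{q+2}\subseteq\textbf{I}^{q+1}\). Hence \(J/\eta\) lies in the heart. By the Milnor conjecture on quadratic forms, it is the quotient of \(H_0(R(1)[1])=K_{*+1}^{MW}\) by \(\eta\) and \(2\). This quotient is \(\gamma_*\kappa(1)[1]\). Tensoring \(J\longrightarrow R\longrightarrow\gamma_*R\) with the dualizable object \(R/\eta\) gives the triangle.

The object \(\gamma_*R\) is connective and \(H_0(R)\longrightarrow H_0(\gamma_*R)\) is an epimorphism. So \([\gamma_*R,\gamma_*\kappa]_{MW}\) embeds in \([R,\gamma_*\kappa]_{MW}=\mathbb{Z}/2\), and it suffices to show that the restriction in the statement is nonzero. Apply \([R((1)),-]_{MW}\) to the triangle. We have
\[[R((1)),R/\eta[1]]_{MW}=K_{-1}^{MW}(F)/\eta K_0^{MW}(F)=0,\qquad[R((1)),R]_M=0.\]
So the nonzero element of \([R((1)),\kappa((1))]_M\) comes from the summand \(\gamma_*R((1))\).
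\end{proof}

\begin{proposition}\label{vanish}
Suppose that \(M,N\) are pure.
\begin{enumerate}
\item We have \([M,N/\eta[i]]_{MW}=0\) and \([M/\eta,N[i]]_{MW}=0\) for \(i>0\).
\item The map \([M,N/\eta]_{MW}\longrightarrow[\gamma^*M,\gamma^*N]_M\), given by \(\gamma^*\) and the first projection, is surjective.
\end{enumerate}
\end{proposition}
\begin{proof}
Replacing \(M\) by \(M\otimes N^{\vee}\), we may assume \(N=R\). Put \(C=\gamma^*M\). The fiber of \(R\longrightarrow\kappa\) in \(DM\) is an iterated extension of \(R\), \(R((-1))[2]\) and \(R((-1))[3]\). Since \(C\) is a Chow motive, it follows that \([C,\kappa((1))[i]]_M=0\) for \(i>0\), and that
\[[C,R((1))]_M\longrightarrow[C,\kappa((1))]_M\]
is surjective. Now apply \([M,-]_{MW}\) to the triangle of Lemma \ref{triangle}. The long exact sequence gives (2) and the first vanishing in (1). The second vanishing follows from \((R/\eta)^{\vee}\cong R/\eta((-1))\).
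\end{proof}
In particular \([R/\eta((1)),R/\eta[1]]_{MW}=0\), so \(\eta\) acts as zero on every Hopf summand.

Denote by \(\mathscr{A}\) the category of geometric MW-motives \(M\) with \(LM=0\). Let \(\mathscr{A}_{\leq n}\) (resp. \(\mathscr{A}_{\geq n}\)) be the class of iterated extensions of objects \(P[i]\), where \(P\) is a Hopf summand and \(i\leq n\) (resp. \(i\geq n\)).
\begin{proposition}\label{weight}
\begin{enumerate}
\item Every \(A\in\mathscr{A}\) lies in \(\mathscr{A}_{\geq a}\cap\mathscr{A}_{\leq b}\) for some \(a,b\), and fits into a distinguished triangle \(A'\longrightarrow A\longrightarrow A''\) with \(A'\in\mathscr{A}_{\leq 0}\) and \(A''\in\mathscr{A}_{\geq 1}\). These classes are closed under summands, and \(\mathscr{A}_{\leq 0}\cap\mathscr{A}_{\geq 0}\) is the class of Hopf summands.
\item A pure motive \(M\) satisfies \(LM=0\) if and only if it is a Hopf summand.
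\end{enumerate}
\end{proposition}
\begin{proof}
\begin{enumerate}
\item If \(LM=0\), some power \(\eta^n\) acts as zero on \(M\). Then \(M\) is a summand of \(M/\eta^n\), which is an iterated extension of the objects \(M/\eta(j)[j]\). Since smooth projective varieties generate the geometric motives, the Hopf summands generate \(\mathscr{A}\) as a thick subcategory. By Proposition \ref{vanish}, we have \([P,Q[i]]_{MW}=0\) for Hopf summands \(P,Q\) and \(i>0\). An additive subcategory which is closed under summands and has these two properties is the heart of a bounded weight structure (see \cite[Theorem 4.3.2]{Bo} or \cite[\S 2]{IY}). This is the statement.
\item Suppose that \(M\in\mathscr{A}\) is pure. By Proposition \ref{vanish}, there are no nonzero maps from \(M\) to \(\mathscr{A}_{\geq 1}\), nor from \(\mathscr{A}_{\leq-1}\) to \(M\). The triangles of (1) for \(M\) and \(M[1]\) then show that \(M\) is a summand of an object of \(\mathscr{A}_{\leq 0}\), and of an object of \(\mathscr{A}_{\geq 0}\). So it is a Hopf summand. The converse is clear.
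\end{enumerate}
\end{proof}

\section{Splitting Theorems for Pure Motives}
\begin{theorem}\label{stable}
\begin{enumerate}
\item For every geometric \(M\), there is a pure \(N\) with \(LM\cong LN\).
\item If \(M,N\) are pure, the map \([M,N]_{MW}\longrightarrow[M,N]_{\eta}\) is surjective. Its kernel consists of the morphisms which factor through the Hopf summand \(M/\eta\).
\item If \(M,N\) are pure and \(LM\cong LN\), there is a Hopf summand \(P\) with \(M\oplus P\cong N\oplus M/\eta\).
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}
\item Put \(M_n=M(n)[n]\), so that \(M_n/\eta=(M/\eta)((n))[-n]\). The twist \(((1))\) preserves \(\mathscr{A}_{\leq 0}\) and \(\mathscr{A}_{\geq 0}\). By the triangle \(A\longrightarrow A/\eta\longrightarrow A((1))\), so does the functor \(A\longmapsto A/\eta\). Since \(M/\eta\in\mathscr{A}\), we can choose \(n\geq 0\) such that \(M_n/\eta\in\mathscr{A}_{\leq 0}\) and \(M_{-n}/\eta\in\mathscr{A}_{\geq 0}\).

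Let \(A\in\mathscr{A}\) be the cone of \(\eta^{2n}:M_n\longrightarrow M_{-n}\). Choose \(A',A''\) as in Proposition \ref{weight} and let \(N\) be the fiber of \(M_{-n}\longrightarrow A''\). By the octahedral axiom, we have distinguished triangles
\[A''[-1]\longrightarrow N\longrightarrow M_{-n},\qquad M_n\longrightarrow N\longrightarrow A'.\]
They show that \(LN\cong LM\) and that \(N/\eta\in\mathscr{A}_{\geq 0}\cap\mathscr{A}_{\leq 0}\). So \(\gamma^*(N/\eta)\) is a Chow motive, and so is its summand \(\gamma^*N\).
\item For every \(j\), there is an exact sequence
\[[M/\eta((j)),N[j]]_{MW}\longrightarrow[M_j,N]_{MW}\xrightarrow{\eta}[M_{j+1},N]_{MW}\longrightarrow[M/\eta((j)),N[j+1]]_{MW}.\]
By Proposition \ref{vanish}, the middle arrow is bijective for \(j\geq 1\) and surjective for \(j=0\). The sequence for \(j=0\) gives the kernel, and \(M/\eta\) is a Hopf summand by Proposition \ref{weight}, (2).
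\item Lift an isomorphism and its inverse to \(f:M\longrightarrow N\) and \(g:N\longrightarrow M\). By (2), we have \(1-gf=ri\) for some \(i:M\longrightarrow M/\eta\) and \(r:M/\eta\longrightarrow M\). So \((f,i):M\longrightarrow N\oplus M/\eta\) is a split monomorphism. Its complement \(P\) is pure and satisfies \(LP=0\). Now apply Proposition \ref{weight}, (2).
\end{enumerate}
\end{proof}

\begin{lemma}\label{cones}
\begin{enumerate}
\item A morphism \(f\) of Hopf summands is invertible if \(\gamma^*f\) is.
\item If \(M,N\) are pure and \(\gamma^*M\cong\gamma^*N\), then \(M/\eta\cong N/\eta\).
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item The cone \(C\) of \(f\) satisfies \(\gamma^*C=0\) and \(LC=0\). So both \(C\) and \(C[-1]\) are Hopf summands. Then \([C,C]_{MW}=[C,C[-1][1]]_{MW}=0\) by Proposition \ref{vanish}.
\item By \cite[Proposition 2.14]{Y2}, there is a product \(\mu:R/\eta\otimes R/\eta\longrightarrow R/\eta\) whose image in \(DM\) is the multiplication of \(R[x]/(x^2)\), where \(x\) generates the summand \(R((1))\). By Proposition \ref{vanish}, (2), an isomorphism \(g:\gamma^*M\longrightarrow\gamma^*N\) lifts to \(\tilde{g}:M\longrightarrow N/\eta\). The image in \(DM\) of
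\[(1\otimes\mu)\circ(\tilde{g}\otimes 1):M/\eta\longrightarrow N/\eta\]
is a triangular matrix with diagonal entries \(g\) and \(g((1))\). So we conclude by (1).
\end{enumerate}
\end{proof}

Call an object of an additive category \emph{semilocal} if its endomorphism ring is semilocal. Finite sums of semilocal objects are semilocal, and a semilocal object can be cancelled from direct sums (see \cite{E}). Moreover, a ring is semilocal if it has a homomorphism to a semilocal ring which sends non-units to non-units (see \cite{CD}).

\begin{theorem}\label{class}
Suppose that \(M,N\) are pure and that \(\gamma^*M\) is semilocal. If \(\gamma^*M\cong\gamma^*N\) and \(LM\cong LN\), then \(M\cong N\).
\end{theorem}
\begin{proof}
Put \(Q=M/\eta\). By Theorem \ref{stable}, we have \(M\oplus P\cong N\oplus Q\) for a Hopf summand \(P\). Applying \(\gamma^*\) and cancelling \(\gamma^*M\), we get
\[\gamma^*P\cong\gamma^*Q=\gamma^*M\oplus\gamma^*M((1)).\]
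This object is semilocal, hence so are \(P\) and \(Q\) by Lemma \ref{cones}, (1). It now suffices to prove \(P\cong Q\), since we can then cancel \(P\).

By Lemma \ref{cones}, (2), we have \(P/\eta\cong Q/\eta\). As \(\eta\) acts trivially on \(P\) and \(Q\), this reads \(P\oplus P((1))\cong Q\oplus Q((1))\). Summing twists of this isomorphism, we obtain
\[\bigoplus_{i=0}^{2k-1}P((i))\cong\bigoplus_{i=0}^{2k-1}Q((i)),\qquad\bigoplus_{i=1}^{2k}Q((i))\cong\bigoplus_{i=1}^{2k}P((i))\]
for every \(k\geq 1\). Adding these and cancelling the common terms gives an isomorphism
\[u:P\oplus Q((2k))\longrightarrow Q\oplus P((2k)).\]
For large \(k\), there are no nonzero maps from \(\gamma^*(P\oplus Q)\) to \(\gamma^*(P\oplus Q)((2k))\), for reasons of dimension. Then \(\gamma^*u\) and its inverse are triangular. So the component \(P\longrightarrow Q\) of \(u\) becomes invertible in \(DM\), and it is an isomorphism by Lemma \ref{cones}, (1).
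\end{proof}
\begin{remark}
Let \(R=\mathbb{Z}_{(2)}\) and let \(X\) be a projective homogeneous variety under a semisimple group. By Rost nilpotence for such varieties (see \cite{CGM}), the ring \(End(\gamma^*R(X))\) is an extension of a finite \(\mathbb{Z}_{(2)}\)-algebra by a nil ideal. So it is semilocal, and Theorem \ref{class} applies to \(R(X)\) and to all Thom spaces over \(X\).
\end{remark}

\section{Homological Motives of Hopf Summands}\label{hom}
Fix a prime \(\ell\neq char(F)\); in this section \(\ell=2\). Let \(Mot\) be the category of Grothendieck motives over \(F\) with coefficients in a field \(K\), in one of the following settings:
\begin{enumerate}
\item[(a)] numerical equivalence, with \(K=\mathbb{Q}\) and \(O=\mathbb{Z}_{(\ell)}\);
\item[(b)] Betti homological equivalence for an embedding \(F\subseteq\mathbb{C}\), with \(K=\mathbb{Q}\) and \(O=\mathbb{Z}_{(\ell)}\);
\item[(c)] \(\ell\)-adic homological equivalence, with \(K=\mathbb{Q}_{\ell}\) and \(O=\mathbb{Z}_{\ell}\).
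\end{enumerate}
In each case, the integral cycles span a finitely generated \(O\)-lattice in every space of correspondences. In particular, \(Mot\) is a Krull-Schmidt category. We denote its radical by \(rad\). If \(V\) is indecomposable, the dimension of \(Hom(V,U)/rad\) is the multiplicity of \(V\) in \(U\) times the integer
\[n_V=dim_K(End(V)/rad).\]
No nonzero motive is isomorphic to a nontrivial twist of itself. So \(K_0(Mot)\) is a free \(\mathbb{Z}[\mathbb{L}^{\pm1}]\)-module on the indecomposable motives up to twist.

A pure MW-motive \(M\) has an image \(h(M)\) in \(Mot\). The Grothendieck group of geometric motives in \(DM\) is that of Chow motives (see \cite{Bo} and \cite{Bo1}). So every geometric MW-motive has a class \([M]\in K_0(Mot)\), which is additive in distinguished triangles.

Let \(Y\) be smooth projective of pure dimension \(d\). Denote by \(p_1,p_2\) the projections of \(Y\times Y\) and put \(\omega=p_2^*\omega_Y\). Let \(Sq^2_{\omega}\) be the composite
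\[Ch^c(Y\times Y)\xrightarrow{\beta}H^{c+1}(Y\times Y,\textbf{I}^{c+1}(\omega))\longrightarrow Ch^{c+1}(Y\times Y),\]
where \(\beta\) is the Bockstein map. Suppose that \(Z\subseteq Y\times Y\) is integral with normalization \(\nu:Z'\longrightarrow Y\times Y\), and write \(K_{Z'}\), \(K_Y\) for the canonical divisors. In the Gersten complex, \([Z]\) lifts to the form of rank one given by a rational section of \(\omega_{Z'}\otimes\nu^*(\omega_{Y\times Y}^{-1}\otimes\omega)\). Its residue at a prime divisor of \(Z'\) has odd rank exactly when the section has odd order there. Hence (compare \cite{T})
\begin{equation}\label{sq}Sq^2_{\omega}[Z]=\nu_*K_{Z'}+p_1^*K_Y\cdot[Z].\end{equation}

\begin{lemma}\label{contraction}
Let \(P\) be a Hopf summand. After twisting \(P\), there are \(Y\) as above, a projector \(e\in CH^d(Y\times Y)\) with image \(\gamma^*P\), and a cycle \(s\in CH^{d-1}(Y\times Y)\) such that
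\[Sq^2_{\omega}(e)=0,\qquad Sq^2_{\omega}(s)\equiv e\pmod 2.\]
\end{lemma}
\begin{proof}
After a twist, \(P\) is a summand of \(\bigoplus_jR(X_j)/\eta((n_j))\) with \(X_j\) connected and \(n_j\geq 1\). Each term is a summand of the motive of \(X_j\times\mathbb{P}^2\times(\mathbb{P}^1)^{m_j}\) for any \(m_j\geq n_j-1\). Choose the \(m_j\) so that these varieties have the same dimension \(d\), and let \(Y\) be their disjoint union. Then \(P\) is the image of an idempotent \(\tilde{e}\) of \(R(Y)\). We have \(\eta\tilde{e}=0\), because \(\eta\) acts trivially on \(P\). Put \(e=\gamma^*\tilde{e}\).

By duality and the Thom isomorphism (see \cite{Y}), we have \(R(Y)^{\vee}\cong Th(\omega_Y)((-d-1))\). So \cite[Proposition 2.7]{Y2} gives isomorphisms
\[[R(Y)(j)[j],R(Y)]_{MW}=H^d(Y\times Y,K^{MW}_{d-j}(\omega)),\qquad j=0,1,\]
compatible with \(\eta\) and \(\gamma^*\). Let \(\bar{e}\) be the image of \(\tilde{e}\) in \(H^d(Y\times Y,\textbf{I}^d(\omega))\). It lifts the class of \(e\) modulo \(2\), so \(Sq^2_{\omega}(e)=0\). Multiplication by \(\eta\) induces the inclusion \(\textbf{I}^d\subseteq\textbf{I}^{d-1}\), so \(\bar{e}\) vanishes in \(H^d(Y\times Y,\textbf{I}^{d-1}(\omega))\). Hence \(\bar{e}=\beta(s)\) for some \(s\).
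\end{proof}

These identities hold only modulo \(2\). We use \(K\)-theory to draw a conclusion in characteristic zero. Define the finite dimensional graded \(K\)-algebra
\[A=\bigoplus_jA^j,\qquad A^j=Hom_{Mot}(h(Y),h(Y)((j))).\]
The space \(A^j\) is spanned by the classes of cycles of codimension \(d+j\) on \(Y\times Y\). On any graded vector space, we denote by \(\psi\) the involution which is \((-1)^j\) in degree \(j\).

\begin{lemma}\label{order}
There is an \(O\)-subalgebra \(\Lambda\subseteq A\), finitely generated as an \(O\)-module and stable under \(\psi\), with the following property. For every \(z\in CH^{d+j}(Y\times Y)\), there are a cycle \(b\in CH^{d+j+1}(Y\times Y)\) lifting \(Sq^2_{\omega}(z)\) and an element \(\lambda\in\Lambda\) such that
\[\lambda=z+\tfrac{1}{2}b+(\textrm{terms of degree at least }j+2).\]
\end{lemma}
\begin{proof}
For \(u\in K_0(Y\times Y)\), put \(v(u)=ch(u)\cdot p_2^*td(T_Y)\in A\). Let \(\Lambda\) be the \(O\)-span of these elements. By the Grothendieck-Riemann-Roch theorem, \(v\) takes convolution to composition and \([O_{\Delta}]\) to the identity. So \(\Lambda\) is a subalgebra. The denominators of \(ch\) and \(td\) are bounded in terms of \(d\), so \(\Lambda\) is finitely generated. Since \(td(T_Y^{\vee})=td(T_Y)ch(\omega_Y)\), we have
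\[\psi(v(u))=(-1)^dv(u^{\vee}\otimes\omega).\]
Thus \(\Lambda\) is stable under \(\psi\).

For the last property we may assume \(z=[Z]\) with \(Z\) integral. Take \(\lambda=v(\nu_*O_{Z'})\). The variety \(Z'\) is smooth in codimension one, so Riemann-Roch (see \cite[Theorem 18.3]{Fu}) gives
\[ch(\nu_*O_{Z'})\cdot td(T_{Y\times Y})=[Z]-\tfrac{1}{2}\nu_*K_{Z'}+\cdots.\]
Dividing by \(p_1^*td(T_Y)=1-\frac{1}{2}p_1^*K_Y+\cdots\), we find \(b=p_1^*K_Y\cdot[Z]-\nu_*K_{Z'}\). This lifts \(Sq^2_{\omega}[Z]\) by \eqref{sq}.
\end{proof}

\begin{proposition}\label{lattice}
Let \(e,s\) be as in Lemma \ref{contraction} and let \(S\) be a finite dimensional graded left \(A\)-module. Then
\[\sum_idim_K(eS^i)\,t^i=(1+t)a(t)\]
for a Laurent polynomial \(a(t)\) with nonnegative integer coefficients.
\end{proposition}
\begin{proof}
Choose a graded \(O\)-lattice in \(S\) and let \(\Gamma\) be the \(\Lambda\)-module which it generates. This is a lattice in \(S\), stable under \(\Lambda\) and \(\psi\), but in general not graded. Write \(x_i\) for the component of degree \(i\) of \(x\in S\). Define
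\[\Gamma^{\geq i}=\Gamma\cap S^{\geq i},\qquad G^i=\{x_i\,|\,x\in\Gamma^{\geq i}\}.\]
Then \(G^i\) is a lattice in \(S^i\). For \(x\in\Gamma^{\geq i}\), we have
\begin{equation}\label{odd}x-(-1)^i\psi(x)=2x_{i+1}+2x_{i+3}+\cdots\in\Gamma^{\geq i+1},\end{equation}
so \(2x_{i+1}\in G^{i+1}\). If \(x_i=0\), then already \(x_{i+1}\in G^{i+1}\). Hence we obtain a well defined map
\[\partial:G^i/2\longrightarrow G^{i+1}/2,\qquad x_i\longmapsto 2x_{i+1}.\]
The element \eqref{odd} has no component of degree \(i+2\), so \(\partial\partial=0\).

Let \(z,b,\lambda\) be as in Lemma \ref{order} and let \(x\in\Gamma^{\geq i}\). The first two components of \(\lambda x\in\Gamma^{\geq i+j}\) are \(zx_i\) and \(zx_{i+1}+\frac{1}{2}bx_i\). This shows that every cycle \(z\) preserves \(G=\bigoplus_iG^i\), and that
\[\partial z=z\partial+Sq^2_{\omega}(z)\]
as operators on \(G/2\). By Lemma \ref{contraction}, we get \(\partial e=e\partial\) and \(\partial s+s\partial=e\).

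So \(eG/2\) is a subcomplex of \(G/2\). It is exact, because a cocycle \(y\in eG/2\) satisfies \(y=e\partial(sy)=\partial(esy)\). Its term of degree \(i\) has dimension \(dim_K(eS^i)\). We can therefore take the coefficient of \(t^i\) in \(a(t)\) to be the rank of \(\partial\) on \(eG^i/2\).
\end{proof}

\begin{theorem}\label{main}
\begin{enumerate}
\item For every Hopf summand \(P\), there is \(U\in Mot\) with \(h(P)\cong U\oplus U((1))\).
\item If \(M,N\) are geometric and \(LM\cong LN\), then \([M]-[N]\in(1+\mathbb{L})K_0(Mot)\).
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}
\item We may twist \(P\) and use the notation of Lemma \ref{contraction}. Let \(V\in Mot\) be indecomposable. The radical is an ideal which is stable under twists, so the spaces
\[S^i=Hom(V,h(Y)((i)))/rad\]
form a finite dimensional graded \(A\)-module. We have \(dim_K(eS^i)=n_Vm_i\), where \(m_i\) is the multiplicity of \(V((-i))\) in \(h(P)\). By Proposition \ref{lattice}, we have \(\sum_im_it^i=(1+t)\sum_ia_it^i\) with rational numbers \(a_i\geq 0\). They are integers since \(1+t\) is monic. Now let \(U\) be the sum of the motives \(\bigoplus_iV((-i-1))^{\oplus a_i}\), where \(V\) runs over the indecomposable motives up to twist.
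\item The isomorphism is represented by a morphism \(M(n)[n]\longrightarrow N\) whose cone \(C\) lies in \(\mathscr{A}\). By Proposition \ref{weight}, \(C\) is an iterated extension of shifts of Hopf summands. So \([C]\) is divisible by \(1+\mathbb{L}\) by (1). Finally, \([N]-[C]=(-\mathbb{L})^n[M]\equiv[M]\).
\end{enumerate}
\end{proof}

\begin{coro}\label{inv}
The four statements of Corollary \ref{invintro} hold.
\end{coro}
\begin{proof}
We use setting (b) for the first three statements. In the Grothendieck group of the semisimple category of polarizable rational Hodge structures, Theorem \ref{main} shows that \(\delta=[H^*(X)]-[H^*(Y)]\) is a multiple of \(1+[\mathbb{Q}(-1)]\).
\begin{enumerate}
\item The number \(\sum_p(-1)^ph^{p,p+k}\) is additive and changes sign under a Tate twist, so it vanishes on \(\delta\). The sum of these numbers over all \(k\) is the signature, by the Hodge index theorem.
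\item The class \(\delta\) is concentrated in a single weight, whereas a nonzero multiple of \(1+[\mathbb{Q}(-1)]\) involves at least two weights. So \(\delta=0\).
\item Let \(H\) be the Hodge group of \(X\times Y\), which is connected and reductive. Let \(T\subseteq H_{\mathbb{C}}\) be a maximal torus containing the cocharacter \(w\) which has weight \(p-q\) on \(H^{p,q}\). Consider the Tannakian category generated by \(H^1(X)\), \(H^1(Y)\) and \(\mathbb{Q}(1)\). For a simple object \(V\) of weight \(n\) in it, let \(\theta(V)\) be \((\sqrt{-1})^n\) times the character of \(T\) on \(V_{\mathbb{C}}\). Put \(\theta(V)=0\) for all other simple Hodge structures. Then \(\theta(V(-1))=-\theta(V)\), so \(\theta(\delta)=0\).

Let \(\chi_1,\cdots,\chi_g\) be the characters of \(T\) on \(H^{1,0}(X)\). Those on \(H^{0,1}(X)\) are their inverses, so
\[\theta(H^*(X))=\prod_{j=1}^g(1+\sqrt{-1}\chi_j)(1+\sqrt{-1}\chi_j^{-1})=(\sqrt{-1})^g\prod_{j=1}^g(\chi_j+\chi_j^{-1}).\]
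The highest \(w\)-weight occurring here is \(g\). The part of weight \(g-2\), divided by the part of weight \(g\), is \(\sum_j\chi_j^{-2}\). So \(\theta(H^*(X))\) determines the \(\chi_j\). Hence \(H^1(X)\cong H^1(Y)\) as representations of \(H\), and therefore as Hodge structures.
\item We use setting (c). Choose an element of the absolute Galois group of \(F\) lifting the geometric Frobenius of \(\mathbb{F}_q\). Its eigenvalues on cohomology, counted with the sign of the degree, define a ring homomorphism from \(K_0(Mot)\) to the group ring \(\mathbb{Z}[\overline{\mathbb{Q}}_2^{\times}]\), which sends \(\mathbb{L}\) to \([q]\). So the image \(x\) of \([X]-[Y]\) has the form \((1+[q])y\).

In each coset \(\alpha q^{\mathbb{Z}}\) which meets the support of \(y\), the element \(\alpha q^j\) of that support with least \(j\) also lies in the support of \(x\). It is thus an algebraic integer, and so is the whole support of \(y\). Now apply the homomorphism \([\alpha]\longmapsto\alpha^n\). By the trace formula, \(|X_0(\mathbb{F}_{q^n})|-|Y_0(\mathbb{F}_{q^n})|\) is \(1+q^n\) times an algebraic integer.
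\end{enumerate}
\end{proof}

By \cite{Y2}, the twisted Witt cohomology of a complete flag variety vanishes for every nontrivial twist, and so does that of \(Gr(k,n)\) for \(k\) odd and \(n\) even. In general, such a vanishing forces a factor \(\mathbb{P}^1\) in the motive.
\begin{coro}
Let \(X\) be smooth projective and \(\mathscr{L}\in Pic(X)\). If \(H^*(X_E,\textbf{W}(\mathscr{L}))=0\) for all finitely generated extensions \(E/F\), then \(h(X)\cong U\otimes h(\mathbb{P}^1)\) for some \(U\in Mot\).
\end{coro}
\begin{proof}
These groups are the values on fields of the homology objects of the \(\eta\)-periodization of \(Th(\mathscr{L})^{\vee}\). So \(L(Th(\mathscr{L})^{\vee})=0\), and hence \(L(Th(\mathscr{L}))=0\). By Proposition \ref{weight}, \(Th(\mathscr{L})\) is a Hopf summand. Its image in \(Mot\) is \(h(X)((1))\), so we conclude by Theorem \ref{main}, (1).
\end{proof}

\section{Theorems at Other Roots of Unity}\label{roots}
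Now let \(\ell\neq char(F)\) be any prime, and keep the notation \(Mot\), \(K\), \(O\) of Section \ref{hom}. The algebra of reduced powers modulo \(\ell\) is dual to the coordinate ring of the group of strict automorphisms of the additive formal group over \(\mathbb{F}_{\ell}\). We grade it by \(deg(P^i)=i(\ell-1)\), where \(P^i=Sq^{2i}\) if \(\ell=2\). Let \(B\) be a finite dimensional graded Hopf subalgebra. Its Poincar\'e polynomial \(p_B(t)\) is a product of cyclotomic polynomials, since the dual of \(B\) is a truncated polynomial algebra.

\begin{definition}\label{free}
A motivic spectrum \(T\) is \(B\)-free if it is a summand of the \(\ell\)-localization of a finite iterated extension of spheres \(S^{2n,n}\), and \(Ch_*(T)\) is a free \(B\)-module. We denote by \(\mathcal{SH}_B\) the Verdier quotient of the compact objects of \(\mathcal{SH}(F)_{(\ell)}\) by the thick subcategory generated by all \(T\wedge X_+\), where \(T\) is \(B\)-free and \(X\) is smooth projective.
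\end{definition}
For example, if \(B\) is generated by \(Sq^2\), then \(p_B=1+t\) and the cone of \(\eta\) is \(B\)-free. Examples for larger \(B\) come from J.~Smith's idempotents (see \cite[Appendix C]{Ra}), applied to smash powers of projective spaces.

Let \(c\) be the exponential characteristic of \(F\). Following \cite{HP}, let \(Pure\subseteq\mathcal{SH}(F)[1/c]\) be generated under extensions and retracts by the Thom spectra of virtual bundles on smooth proper varieties. For a motivic spectrum \(E\), put
\[\Omega_*(E)=MGL_{2*,*}(E)\otimes O,\qquad CH_*(E)=H\mathbb{Z}_{2*,*}(E)\otimes O.\]
The first group is a graded comodule over \((\Omega_*,MU_{2*}MU\otimes O)\), where \(\Omega_*=MU_{2*}\otimes O\). Such comodules are the quasi-coherent sheaves on the stack \(\mathcal{M}\) of formal groups over \(O\). We use three known results.
\begin{enumerate}
\item[(i)] For \(E\in Pure\), the module \(\Omega_*(E)\) is bounded below, and \(\Omega_*(E)\otimes_{\Omega_*}O=CH_*(E)\) lives in finitely many degrees. This follows from the Hopkins-Morel-Hoyois theorem \cite{H}.
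\item[(ii)] A cofiber sequence with terms in \(Pure\) splits after smashing with \(MGL\) (see \cite{HP}).
\item[(iii)] A functor from \(Pure\) to a cocomplete stable \(\infty\)-category which preserves these cofiber sequences extends to a colimit preserving functor on \(\mathcal{SH}(F)[1/c]\) (see \cite[\S 1.3]{HP}).
\end{enumerate}
Fix an indecomposable summand \(V\) of \(h(W)\), where \(W\) is smooth projective. For \(E\in Pure\), put
\[S_i(E)=Hom(V((i)),h(E))/rad.\]
The lattice \(\Gamma\) of Proposition \ref{lattice} is replaced by the image \(\Phi(E)\) of the map of comodules
\begin{equation}\label{hur}\Omega_*(E\wedge W_+^{\vee})\longrightarrow\Omega_*(H\mathbb{Z}\wedge E\wedge W_+^{\vee})=O[b_1,b_2,\cdots]\otimes_OCH_*(E\wedge W_+^{\vee})\longrightarrow K[b_1,b_2,\cdots]\otimes_KS_*(E).\end{equation}
Here \(O[b_1,b_2,\cdots]=\Omega_*(H\mathbb{Z})\), so that \(K[b_1,b_2,\cdots]=\Omega_*\otimes_OK\). The last arrow restricts a correspondence from \(h(W)\) to \(V\).

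\begin{lemma}\label{phi}
\begin{enumerate}
\item The \(\Omega_*\)-module \(\Phi(E)\) has a finite resolution by finitely generated graded free modules. The graded Euler characteristic of this resolution is \(\sum_idim_KS_i(E)\,t^i\).
\item The functor \(\Phi\) takes cofiber sequences in \(Pure\) to short exact sequences.
\item If \(T_0\) is a finite iterated extension of spheres \(S^{2n,n}\), then \(\Phi(T_0\wedge E)=\Omega_*(T_0)\otimes_{\Omega_*}\Phi(E)\), naturally in \(T_0\).
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item The image of \(CH_*(E\wedge W_+^{\vee})\) in \(S_*(E)\) is a lattice. So each graded piece of \(\Phi(E)\) is finitely generated over \(O\). By (i), the module \(\Phi(E)\) is generated in finitely many degrees, hence it is finitely generated. By (i) and the graded Nakayama lemma, \(\Phi(E)\otimes_OK\) is the whole target of \eqref{hur}, which is free over \(\Omega_*\otimes_OK\) on a basis of \(S_*(E)\).

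Clearing denominators, we embed \(\Phi(E)\) in a finitely generated free module over the polynomial ring \(\Omega_*\). It is then extended from a polynomial ring over \(O\) in finitely many variables. That ring is regular, which gives the resolution. The Euler characteristic can be computed after tensoring with \(K\).
\item After smashing with \(H\mathbb{Z}\), an \(MGL\)-linear map \(MGL\wedge E\longrightarrow MGL\wedge E'\) becomes a polynomial in the \(b_i\) whose coefficients are Chow correspondences. These preserve the radical, so the map acts on all terms of \eqref{hur}. Thus the underlying module of \(\Phi(E)\) is an additive functor of the \(MGL\)-module \(MGL\wedge E\). The statement follows from (ii).
\item The module \(MGL\wedge T_0\) is a finite sum of copies of \(\Sigma^{2n,n}MGL\), by (ii). So the composite \eqref{hur} for \(T_0\wedge E\) is obtained from that for \(E\) by tensoring with the free module \(\Omega_*(T_0)\). This operation preserves images.
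\end{enumerate}
\end{proof}

\begin{theorem}\label{cyc}
Suppose that the smooth projective varieties \(X,Y\) are isomorphic in \(\mathcal{SH}_B\). Then
\[[X]-[Y]\in p_B(\mathbb{L})K_0(Mot).\]
If moreover \(deg(p_B)>max(dimX,dimY)\), then \(h(X)\cong h(Y)\).
\end{theorem}
\begin{proof}
Fix \(V\) as above. By Lemma \ref{phi}, (2) and by (iii), \(\Phi\) extends to a colimit preserving functor from \(\mathcal{SH}(F)[1/c]\) to the stable \(\infty\)-category of quasi-coherent sheaves on \(\mathcal{M}\). It factors through \(\mathcal{SH}(F)_{(\ell)}\), as the target is \(O\)-linear.

The group scheme \(Spec(B^{\vee})\rtimes\mathbb{G}_m\) acts on the additive formal group over \(\mathbb{F}_{\ell}\), so its classifying stack maps to \(\mathcal{M}\). Let \(\Psi\) be the composite of \(\Phi\) with the derived pullback along this map. For \(E\in Pure\), Lemma \ref{phi}, (1) shows that
\[\Psi(E)=\Phi(E)\otimes^{\mathbf{L}}_{\Omega_*}\mathbb{F}_{\ell}\]
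lies in the bounded derived category \(D^b(B)\) of finite dimensional graded \(B\)-modules, and has graded Euler characteristic \(\sum_idim_KS_i(E)\,t^i\). Hence \(\Psi\) takes all compact objects to \(D^b(B)\).

Suppose that \(T\) is \(B\)-free. By the naturality in Lemma \ref{phi}, (3), we have \(\Psi(T\wedge E)=Ch_*(T)\otimes\Psi(E)\). This is a perfect complex, because the tensor product of a free module over a Hopf algebra with any module is free. So \(\Psi\) induces a functor
\[\mathcal{SH}_B\longrightarrow D^b(B)/Perf(B).\]
The graded Euler characteristic of a perfect complex is divisible by \(p_B(t)\). So the Euler characteristics of \(\Psi(X_+)\) and \(\Psi(Y_+)\) are congruent modulo \(p_B(t)\).

Let \(\delta_V(\mathbb{L})\) be the coefficient of \([V]\) in \([X]-[Y]\). We have shown that \(p_B(t)\) divides \(n_V\delta_V(t)\). Since \(p_B\) is monic with constant term \(1\), it divides \(\delta_V(t)\) in \(\mathbb{Z}[t^{\pm1}]\). Every indecomposable motive is a twist of such a \(V\), so this proves the first statement.

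Put \(d=max(dimX,dimY)\). There are no nonzero maps from \(h(X\sqcup Y)\) to \(h(X\sqcup Y)((k))\) for \(k>d\). So two twists of \(V\) which occur in \(h(X\sqcup Y)\) differ by at most \(d\). If \(deg(p_B)>d\), this forces \(\delta_V=0\) for all \(V\), and the second statement follows from the Krull-Schmidt theorem.
\end{proof}

\begin{thebibliography}{BCDFO}
\bibitem[Ad]{Ad} J. F. Adams, \emph{On Chern characters and the structure of the unitary group}, Proc. Cambridge Philos. Soc. 57 (1961).
\bibitem[B]{B} T. Bachmann, \emph{Motivic and real \'etale stable homotopy theory}, Compos. Math. 154 (2018).
\bibitem[BCDF\O]{BCDFO} T. Bachmann, B. Calm\`es, F. D\'eglise, J. Fasel, P. A. {\O}stv{\ae}r, \emph{Milnor-Witt motives}, arXiv:2004.06634.
\bibitem[BH]{BH} T. Bachmann, M. J. Hopkins, \emph{\(\eta\)-periodic motivic stable homotopy theory over fields}, arXiv:2005.06778.
\bibitem[Bo]{Bo} M. V. Bondarko, \emph{Weight structures vs. \(t\)-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010).
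\bibitem[Bo1]{Bo1} M. V. Bondarko, \emph{\(\mathbb{Z}[1/p]\)-motivic resolution of singularities}, Compos. Math. 147 (2011).
\bibitem[CD]{CD} R. Camps, W. Dicks, \emph{On semilocal rings}, Israel J. Math. 81 (1993).
\bibitem[CGM]{CGM} V. Chernousov, S. Gille, A. Merkurjev, \emph{Motivic decomposition of isotropic projective homogeneous varieties}, Duke Math. J. 126 (2005).
\bibitem[DFJK]{DFJK} F. D\'eglise, J. Fasel, F. Jin, A. A. Khan, \emph{On the rational motivic homotopy category}, arXiv:2005.10147.
\bibitem[E]{E} E. G. Evans, \emph{Krull-Schmidt and cancellation over local rings}, Pacific J. Math. 46 (1973).
\bibitem[FY]{FY} J. Fasel, N. Yang, \emph{On Tate Milnor-Witt motives}, arXiv:2307.03424.
\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
\bibitem[HP]{HP} P. J. Haine, P. Pstr\k{a}gowski, \emph{Spectral weight filtrations}, arXiv:2309.15072.
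\bibitem[Ha]{Ha} O. Haution, \emph{Integrality of the Chern character in small codimensions}, Adv. Math. 231 (2012).
\bibitem[H]{H} M. Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. 702 (2015).
\bibitem[IY]{IY} O. Iyama, D. Yang, \emph{Silting reduction and Calabi-Yau reduction of triangulated categories}, arXiv:1408.2678.
\bibitem[LYZ]{LYZ} M. Levine, Y. Yang, G. Zhao, \emph{Algebraic elliptic cohomology theory and flops I}, with an appendix by J. Riou, Math. Ann. 375 (2019).
\bibitem[Mi]{Mi} S. A. Mitchell, \emph{Finite complexes with \(A(n)\)-free cohomology}, Topology 24 (1985).
\bibitem[Mo]{Mo} F. Morel, \emph{Sur les puissances de l'id\'eal fondamental de l'anneau de Witt}, Comment. Math. Helv. 79 (2004).
\bibitem[Ra]{Ra} D. C. Ravenel, \emph{Nilpotence and periodicity in stable homotopy theory}, Ann. of Math. Stud. 128, 1992.
\bibitem[Ri]{Ri} J. Riou, \emph{Dualit\'e de Spanier-Whitehead en g\'eom\'etrie alg\'ebrique}, C. R. Math. Acad. Sci. Paris 340 (2005).
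\bibitem[T]{T} B. Totaro, \emph{Non-injectivity of the map from the Witt group of a variety to the Witt group of its function field}, J. Inst. Math. Jussieu 2 (2003).
\bibitem[V]{V} V. Voevodsky, \emph{Motivic cohomology with \(\mathbb{Z}/2\)-coefficients}, Publ. Math. IH\'ES 98 (2003).
\bibitem[Y]{Y} N. Yang, \emph{General motivic cohomology and symplectic orientation}, arXiv:1810.12802.
\bibitem[Y1]{Y1} N. Yang, \emph{Projective bundle theorem in MW-motivic cohomology}, arXiv:2006.11774.
\bibitem[Y2]{Y2} N. Yang, \emph{Split Milnor-Witt motives and its applications to fiber bundles}, arXiv:2011.00833.
\bibitem[Z]{Z} M. Zibrowius, \emph{KO-rings of full flag varieties}, Trans. Amer. Math. Soc. 367 (2015).
\end{thebibliography}
\end{document}
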